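\documentclass[a4paper,12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\er}{\varepsilon}
\newcommand{\ka}{\varkappa}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\title{Non-uniqueness of Leray-Hopf solutions\\ for a dyadic model without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the dyadic model
$\dot u_n+\la^{2n}u_n-\la^{\be n}u_{n-1}^2+\la^{\be(n+1)}u_nu_{n+1}=0$.
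For $2<\be<3$ and $\la$ close to $1$ we find initial data of critical size from which a continuum of Leray-Hopf solutions emerges. The same data work for every rapidly decreasing right-hand side. Some restriction on $\la$ is necessary: if $\la^\be$ is large, then the Leray-Hopf solution of the unforced problem is unique for all data in $l_2$.
\end{abstract}

\section*{Introduction}

This paper deals with the Cauchy problem
\begin{equation}\label{system}
\begin{cases}
\dot u_n+\la^{2n}u_n-\la^{\be n}u_{n-1}^2+\la^{\be(n+1)}u_nu_{n+1}=f_n(t),\quad t\in[0,T],\\
u_n(0)=a_n,\qquad n=1,2,\dots,
\end{cases}
\end{equation}
where $u_0\equiv0$, $\la>1$, $\be>0$, and all quantities are real. It is the Desnyansky-Novikov, or Katz-Pavlovi\'c, model of the Navier-Stokes equations \cite{DN,KP}. The three-dimensional equations correspond to $\be=5/2$. We write $\ka=\la^\be$.

\begin{defi}
Let $\{a_n\}\in l_2$ and $\sum_n\la^{-2n}\int_0^Tf_n^2\,dt<\infty$. A solution of \eqref{system} with $u_n\in W_2^1(0,T)$ is a Leray-Hopf solution if $\sup_t\sum_nu_n(t)^2$ and $\sum_n\la^{2n}\int_0^Tu_n^2\,dt$ are finite, and for all $t\in[0,T]$
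\begin{equation}\label{leray}
\sum_{n=1}^\infty\Big(u_n(t)^2+2\la^{2n}\int_0^tu_n^2\,d\tau\Big)\le\sum_{n=1}^\infty\Big(a_n^2+2\int_0^tf_nu_n\,d\tau\Big).
\end{equation}
\end{defi}

For all such data a Leray-Hopf solution exists, and for $\be\le2$ it is unique \cite{FK}. For $\be>2$ the two closest results are due to Filonov and to Filonov and Khodunov.

\begin{theorem}[\cite{F}]\label{tF}
Let $\la>1$, $\be>2$, $f_n\equiv0$. If $a_n=o(\la^{(2-\be)n})$, or if $\{a_n\}\in l_2$ and $a_n\ge0$ for all large $n$, then \eqref{system} has only one Leray-Hopf solution.
\end{theorem}

\begin{theorem}[\cite{FK}]\label{tFK}
Let $\la>1$, $\be>2$, $a_n=0$. For some $T$ and some right-hand side with $\sum_n\la^{-2n}\int_0^Tf_n^2\,dt<\infty$, the problem \eqref{system} has two Leray-Hopf solutions.
\end{theorem}

The right-hand side in Theorem \ref{tFK} is computed from the two solutions after they have been chosen, and it obeys only the bound $f_n=O(\la^{(4-\be)n})$. The case of rapidly decreasing $f_n$ is left open in \cite{FK}. Our main result removes the right-hand side altogether, or allows it to be prescribed.

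\begin{theorem}\label{tN}
Let $2<\be<3$. There is $\la_0=\la_0(\be)>1$ such that for every $\la\in(1,\la_0)$ one can find $A>0$ with the following property. Let $T>0$ and
\begin{equation}\label{data}
\sum_{n=1}^\infty\la^{(2\be+4)n}\big(a_n+A\la^{(2-\be)n}\big)^2<\infty,\qquad
\operatorname*{ess\,sup}_{t\in(0,T)}\sum_{n=1}^\infty\la^{2\be n}f_n(t)^2<\infty .
\end{equation}
Then \eqref{system} has a continuum of Leray-Hopf solutions. On some segment $[0,T_0]$ they are pairwise different and satisfy \eqref{leray} with equality. In particular, this holds for
$$
a_n=-A\la^{(2-\be)n},\qquad f_n\equiv0 .
$$
\end{theorem}

\begin{rem}
Thus $o$ cannot be replaced by $O$ in Theorem \ref{tF}. Finitely many $a_n$ in \eqref{data} are arbitrary. So for these $\la,\be$ and each such right-hand side, the data for which uniqueness fails are dense in $l_2$.
\end{rem}

One would like to have Theorem \ref{tN} for all $\la>1$, as in Theorem \ref{tFK}. This is false.

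\begin{theorem}\label{tU}
There is an absolute constant $\ka_0$ such that if $\be>2$, $\la^\be\ge\ka_0$ and $f_n\equiv0$, then \eqref{system} has only one Leray-Hopf solution for every $\{a_n\}\in l_2$.
\end{theorem}

So for $\be=5/2$ the answer to the uniqueness question for the unforced model depends on $\la$.

\begin{rem}
We do not compute $\la_0$ or $\ka_0$. The unforced problem remains open for intermediate $\la$, and for $\be\ge3$ when $\la^\be<\ka_0$. We also do not settle the case of zero data and a rapidly decreasing right-hand side.
\end{rem}

Let us mention some related work. Palasek \cite{P} proved non-uniqueness without forcing for a different dyadic system, the Obukhov model, with nonlinearity exponent in $(2,4)$ and $\la$ {\it large}. He suggested that his mechanism might also apply to \eqref{system}. Theorem \ref{tU} shows that for large $\la$ it cannot. To our knowledge, no example of non-uniqueness of Leray-Hopf solutions of the unforced system \eqref{system} was known. Regularity and blow-up for non-negative data are studied in \cite{BMR,Ch,Z}. For the Navier-Stokes equations themselves, non-unique Leray-Hopf solutions are constructed in \cite{ABC} with a force, and in the preprints \cite{HWY,HQSZ} without one.

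\subsection*{Idea of the proof}

We follow the scheme of Jia and \v Sver\'ak \cite{JS}: find a linearly unstable self-similar solution, and take the trajectories on its unstable manifold. The difficulty is to prove instability when no force is available to prescribe the self-similar solution.

A discretely self-similar solution is described by one function $X$ of one variable. As $\la\to1$, the equation for $X$ turns into a scalar conservation law. Such limits of shell models, and their relation to the Burgers equation, are discussed in \cite{An,Ma}. We construct solutions $X$ whose limit ends with a jump from $1/2$ to $0$.

We know almost nothing about $X$ inside this jump, so we do not look for an eigenfunction. Instead we compute the limits of the traces $\tr(M^k-M_0^k)$, where $M$ is the monodromy operator of the linearized equation and $M_0$ is that of its diagonal part. These limits are integrals of Bessel functions, and the jump makes them grow like $k^{-3/2}(e/2)^{k/2}$. Since $e>2$, a Fredholm determinant estimate forces $M$ to have an unstable eigenvalue. Trace formulas are used in a similar spirit to produce scattering poles, see \cite{SZ}.

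Theorem \ref{tU} rests on the bound $\ka^nu_n(t)\ge-C\ka^{-1/2}t^{-1}$, valid for all Leray-Hopf solutions of the unforced problem. We combine it with the estimate of the difference of two solutions with weights $2^{-n}$, taken from \cite{BFM,BMR,F}.

{\bf Plan of the paper.}
Theorem \ref{tU} is proved in \S\ref{s1}. In \S\ref{s2} we state the instability result, Theorem \ref{tI}, and deduce Theorem \ref{tN} from it. \S\ref{s3} contains a priori estimates for $X$. In \S\ref{s4} we construct $X$ and describe its limit. Theorem \ref{tI} is proved in \S\ref{s5}.

\section{Uniqueness in the case of large $\la^\be$}\label{s1}

In this section $f_n\equiv0$, $\be>2$, $\ka\ge2$, and $C$ denotes absolute constants. For a Leray-Hopf solution $u$ put
$$
E_n(t)=\sum_{k\ge n}u_k(t)^2,\qquad F_k(t)=2\ka^{k+1}\int_0^tu_k^2u_{k+1}\,d\tau,\qquad F_0\equiv0 .
$$
Then
\begin{equation}\label{11}
\frac d{dt}u_k^2+2\la^{2k}u_k^2=\dot F_{k-1}-\dot F_k .
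\end{equation}
Since $\dot u_k\ge-(\la^{2k}+\ka^{k+1}u_{k+1})u_k$, a component which has become non-negative stays non-negative. Hence each $F_k$ is non-increasing up to some moment and non-decreasing after it.

\begin{lemma}\label{l11}
Let $0\le s<t\le T$, and let either $n=1$ or $u_n(t)<0$. Then $E_n$ is non-increasing on $[0,t]$, and
$$
2\sum_{k\ge n}\la^{2k}\int_s^tu_k^2\,d\tau\le E_n(s),\qquad
\ka^{k+1}\int_s^tu_k^2|u_{k+1}|\,d\tau\le3E_n(s)\quad(k\ge n-1).
$$
\end{lemma}

\begin{proof}
Summing \eqref{11}, we see that $F_k$ converges pointwise to a function $F_\infty$, and \eqref{leray} means that $F_\infty\ge0$. For $t_1<t_2$ we have $F_k(t_1)\le\max(0,F_k(t_2))$. Therefore $F_\infty$ is non-decreasing.

Let $\Delta$ denote the increment over a segment $J\subset[0,t]$. By \eqref{11},
$$
\Delta E_n+2\sum_{k\ge n}\la^{2k}\int_Ju_k^2\,d\tau=\Delta F_{n-1}-\Delta F_\infty .
$$
By assumption $\Delta F_{n-1}\le0$. This gives the monotonicity of $E_n$, the first estimate, and the bound $|\Delta F_{n-1}|\le E_n(s)$ for $J\subset[s,t]$. Summing \eqref{11} from $n$ to $k$, we get $|\Delta F_k|\le3E_n(s)$ for such $J$. As $F_k$ has at most two intervals of monotonicity, its variation on $[s,t]$ is at most $6E_n(s)$. This is the second estimate.
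\end{proof}

For non-negative solutions, integrals of $u_k^3$ were estimated in \cite{BM,F} with a logarithmic loss. We need a bound for arbitrary signs, without the loss. The function $g$ below is a variant of the product $u_ku_{k+1}$ used in \cite{Ch}.

\begin{lemma}\label{l12}
Under the assumptions of Lemma \ref{l11},
$$
\int_s^t|u_k|^3\,d\tau\le C\ka^{-k-1/2}E_n(s),\qquad k\ge n .
$$
\end{lemma}

\begin{proof}
We may assume that $E:=E_n(s)>0$. The function $g(x,y)=x^2y(x^2+y^2)^{-1/2}$, $g(0,0)=0$, is of class $C^1$, and $g_y=x^4(x^2+y^2)^{-3/2}$. It satisfies
$$
|g|\le x^2,\qquad|g_x|\le2|x|,\qquad0\le g_y\le|x|,\qquad|x|^3\le3x^2g_y+x^2|y| .
$$
Put $(x,y,z)=(u_k,u_{k+1},u_{k+2})$. The equation for $y$ gives
$$
\ka^{k+1}x^2g_y=\frac d{dt}g(x,y)-g_x\dot x+g_y\big(\la^{2k+2}y+\ka^{k+2}yz\big).
$$
We integrate over $[s,t]$ and apply Lemma \ref{l11}. The first two terms on the right contribute at most $CE$, because
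$$
|g_x\dot x|\le2\big(\la^{2k}x^2+\ka^ku_{k-1}^2|x|+\ka^{k+1}x^2|y|\big).
$$
Next, $\la^{2k+2}\int|xy|\le\la E\le\ka^{1/2}E$. Denote $G_k=\ka^{k+1}\int_s^t|u_k|^3$. By the H\"older inequality,
$$
\ka^{k+2}\int|xyz|\le\ka^{k+2}\Big(\int|x|^3\Big)^{1/3}\Big(\int y^2|z|\Big)^{1/2}\Big(\int|z|^3\Big)^{1/6}
\le C\ka^{1/6}E^{1/2}G_k^{1/3}G_{k+2}^{1/6}.
$$
Thus, with $\Gamma=\ka^{1/2}E$,
$$
G_k\le C\Gamma+C\Gamma^{1/2}G_k^{1/3}G_{k+2}^{1/6},\qquad\text{whence}\qquad G_k\le C\Gamma+C\Gamma^{3/4}G_{k+2}^{1/4}.
$$
The numbers $c_k=\max(1,G_k/\Gamma)$ satisfy $c_k\le Cc_{k+2}^{1/4}$, and $c_k=O(\ka^k)$ because $|u_k|\le\|a\|_{l_2}$. Iteration gives $c_k\le C^{4/3}$.
\end{proof}

\begin{cor}\label{c13}
There is an absolute constant $C_*$ such that $\ka^nu_n(t)\ge-C_*\ka^{-1/2}t^{-1}$ for all $n$ and all $t\in(0,T]$.
\end{cor}

\begin{proof}
Let $u_n(t)<0$. Then $u_n<0$ on $[0,t]$. We have $E_n^{1/2}\le\sum_{k\ge n}|u_k|$. By the monotonicity of $E_n$, the Minkowski inequality and Lemma \ref{l12}, for $0<\tau\le t$
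$$
\frac\tau2E_n(\tau)^{3/2}\le\int_{\tau/2}^\tau E_n^{3/2}\le C\ka^{-n-1/2}E_n(\tau/2).
$$
So the finite number $\Theta=\sup_{\tau\le t}\tau^2E_n(\tau)$ satisfies $\Theta^{3/2}\le8C\ka^{-n-1/2}\Theta$. Finally, $t|u_n(t)|\le\Theta^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tU}]
Let $u,\tilde u$ be two Leray-Hopf solutions, $w=u-\tilde u$, $p=u+\tilde u$. Then
$$
\dot w_n=-\la^{2n}w_n+\ka^np_{n-1}w_{n-1}-\tfrac12\ka^{n+1}(p_nw_{n+1}+p_{n+1}w_n).
$$
With the weights $2^{-n}$ the mixed terms telescope:
$$
\frac d{dt}\sum_{n=1}^N2^{-n}w_n^2\le-\sum_{n=1}^N2^{-n}\ka^{n+1}p_{n+1}w_n^2-2^{-N}\ka^{N+1}p_Nw_Nw_{N+1}.
$$
By Lemma \ref{l12} with $n=1$, the integral of the last term is $O(2^{-N})$. Put $\psi=\sum_n2^{-n}w_n^2$ and $\gamma=C_*\ka^{-1/2}$. Corollary \ref{c13} and the Gronwall inequality give
$$
\psi(t)\le(t/s)^{2\gamma}\psi(s),\qquad0<s<t .
$$
On the other hand, \eqref{system} implies $|w_n(s)|\le C'\min(1,\ka^ns)$, where $C'$ does not depend on $n$ and $s$. Define $\mu\in(0,1)$ by $\ka^\mu=3/2$. Then
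$$
\psi(s)\le C'^2\sum_n2^{-n}(\ka^ns)^\mu=3C'^2s^\mu .
$$
If $\ka$ is so large that $2C_*\ka^{-1/2}\log\ka<\log(3/2)$, then $2\gamma<\mu$. Letting $s\to0$, we obtain $\psi\equiv0$.
\end{proof}

\section{Reduction to a spectral problem}\label{s2}

From now on $\be\in(2,3)$ is fixed, and
$$
\er=2\log\la\le1/25,\qquad\text{so that}\qquad\ka^2=e^{\be\er}<2,\quad e^{2\er}<11/10 .
$$
The substitution
\begin{equation}\label{21}
t=e^{\er s},\qquad u_n(t)=-\frac{Y_n(s)}{\er t\ka^n}
\end{equation}
transforms the differential equations \eqref{system} into
\begin{equation}\label{22}
Y_n'=\er\big(1-e^{\er(n+s)}\big)Y_n+Y_nY_{n+1}-\ka^2Y_{n-1}^2-\er^2t^2\ka^nf_n(t).
\end{equation}
If $f_n\equiv0$ and $n$ runs over $\Z$, then $Y_n(s)=X(n+s)$ solves \eqref{22} provided that
\begin{equation}\label{P}
X'=\er(1-v)X+XX_+-\ka^2X_-^2,\qquad\xi\in\R .
\end{equation}
Here and below $v=v(\xi)=e^{\er\xi}$ and $X_\pm(\xi)=X(\xi\pm1)$.

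\begin{defi}
A {\it profile} is a solution $X\ge0$, $X\not\equiv0$, of \eqref{P} which has the form $X=\er ve^{-v}H(v)$ with $H\in C[0,\infty]$. It is {\it sharp} if $H(\infty)=0$.
\end{defi}

Every profile is strictly positive, and $H(0)>0$. Indeed, $X'\le\text{const}\cdot X$, so if $X(\xi_0)=0$, then $X=0$ on $[\xi_0,\infty)$. By \eqref{P}, $X=0$ on $[\xi_0-1,\infty)$ as well, and so on. Similarly, $H'\le\text{const}\cdot H$ by \eqref{41} below, so $H(0)=0$ would imply $H\equiv0$.

The linearization of \eqref{22} at a profile is the equation $w'=(\Lambda(s)+V(s))w$ in $l_2(\Z)$, where
\begin{align*}
(\Lambda(s)w)_n&=\er\big(1-e^{\er(n+s)}\big)w_n,\\
(V(s)w)_n&=X(n+s+1)w_n+X(n+s)w_{n+1}-2\ka^2X(n+s-1)w_{n-1}.
\end{align*}
The evolution operator $U_0(s,s')$, $s\ge s'$, of the equation $w'=\Lambda w$ is diagonal, with entries in $(0,e^{\er(s-s')}]$. The operator $V(s)$ is bounded, so the evolution operator $U(s,s')$ of the full equation is given by the Dyson series. Let $(\Sigma w)_n=w_{n-1}$, and put
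$$
M=\Sigma U(1,0),\qquad M_0=\Sigma U_0(1,0).
$$
Since $\Sigma U(s+1,s'+1)\Sigma^{-1}=U(s,s')$, we have $M^k=\Sigma^kU(k,0)$. Further, $\|M_0\|\le e^\er$, and
\begin{equation}\label{24}
M-M_0=\Sigma\int_0^1U(1,s)V(s)U_0(s,0)\,ds
\end{equation}
is of trace class, because $\sum_nX(n+s)$ is bounded. By the analytic Fredholm theorem, the spectrum of $M$ in $\{|z|>e^\er\}$ consists of isolated eigenvalues of finite multiplicity.

The following theorem, proved in \S\ref{s5}, is the core of the paper.

\begin{theorem}\label{tI}
Let $2<\be<3$. For every sufficiently small $\er$ there is a profile for which $M$ has an eigenvalue $z$ with $|z|>11/10$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{tN}]
Take this profile and put $A=H(0)$. In this proof the constants may depend on $\er$, $X$, $a$ and $f$, and $\|\cdot\|$ is the norm in $l_2(\Z)$.

{\it Step 1. The equation for the correction.}
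We consider \eqref{22} for all $n\in\Z$, with $f_n=0$ for $n\le0$, and with the term $\ka^2Y_0^2$ deleted from the equation for $n=1$. The components with $n\ge1$ then give a solution of the differential equations \eqref{system}. Put
$$
b_n=-\ka^na_n-A\la^{2n}\quad(n\ge1),\qquad b_n=0\quad(n\le0).
$$
By \eqref{data}, $\{\la^{2n}b_n\}\in l_2$. We look for a solution in the form
$$
Y_n(s)=X(n+s)+\er tb_n+w_n(s).
$$
Then $w'=(\Lambda+V)w+R(s,w)$, where
$$
R=\er tV(s)b-\er^2t^2\{\la^{2n}b_n+\ka^nf_n\}+Q(\er tb+w)+\ka^2(X(s)+w_0)^2e_1 .
$$
Here $Q(w)_n=w_nw_{n+1}-\ka^2w_{n-1}^2$, and $e_1$ is the basis vector with index $1$. As $X(n+s)\le Ct\la^{2n}$, for $t\le\min(1,T)$ we have
$$
\|R(s,0)\|\le Ct^2,\qquad\|R(s,w)-R(s,\tilde w)\|\le C(t+\|w\|+\|\tilde w\|)\|w-\tilde w\| .
$$
Hence, for small $\eta$ and large $j$, the Duhamel equation can be solved on $[-j,-j+1]$ whenever $\|w(-j)\|\le\eta$. The solution satisfies $\|w(s)\|\le C(\|w(-j)\|+t^2)$. The vectors $w^j=\Sigma^{-j}w(-j)$ are related by
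\begin{equation}\label{25}
w^{j-1}=Mw^j+N_j(w^j).
\end{equation}
Here $\|N_j(0)\|\le Ce^{-2\er j}$, and $N_j$ has Lipschitz constant at most $C(\eta+e^{-\er j})$ in the ball of radius $\eta$.

{\it Step 2. The unstable manifold.}
Choose $\theta\in(1,2)$ so that $M$ has no spectrum on the circle $|z|=\rho:=e^{\theta\er}$. Let $P$ be the Riesz projection for the part of the spectrum outside this circle. It is real, and $P\ne0$ by Theorem \ref{tI}. There are $\rho_1<\rho<\rho_2$ such that
$$
\|M^k(1-P)\|\le C\rho_1^k,\qquad\|M^{-k}P\|\le C\rho_2^{-k},\qquad k\ge0,
$$
where $M$ is inverted on the range of $P$. For a real vector $p$ in this range, consider the system
\begin{equation}\label{26}
w^j=M^{j_0-j}p+\sum_{i>j}M^{i-j-1}(1-P)N_i(w^i)-\sum_{j_0<i\le j}M^{i-j-1}PN_i(w^i),\qquad j\ge j_0 .
\end{equation}
In the ball $\sup_{j\ge j_0}\rho^{j-j_0}\|w^j\|\le\eta$, the right-hand side has Lipschitz constant at most $C(\eta+e^{-\er j_0})$. Its value at zero has norm at most $C(\|p\|+e^{-2\er j_0})$. Fix a small $\eta$, and then a large $j_0$ with $T_0:=e^{-\er j_0}\le T$. For all sufficiently small $p$ the right-hand side is a contraction of this ball.

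The solution of \eqref{26} satisfies \eqref{25}, and $Pw^{j_0}=p$. So for every small $p$ we obtain a solution $w(s)$, $s\le-j_0$, with $\|w(s)\|\le Ct^\theta$.

{\it Step 3. The energy equality.}
By \eqref{21},
\begin{equation}\label{27}
x_n(t):=\ka^nu_n(t)=-\la^{2n}e^{-\la^{2n}t}H(\la^{2n}t)-b_n+O(t^{\theta-1}),\qquad0<t\le T_0,
\end{equation}
uniformly in $n\in\Z$. Therefore $u_n(0)=a_n$ for $n\ge1$, and
$$
|u_n(t)|\le C\la^{(2-\be)n}e^{-\la^{2n}t}+C\la^{-\be n}.
$$
It follows that $u_n\in W_2^1(0,T_0)$, that $\sum_{n\ge1}\sup_tu_n^2<\infty$, and that
$$
\la^{2n}\int_0^{T_0}u_n^2\,dt+\ka^n\int_0^{T_0}|u_n|^3\,dt\le C\la^{(4-2\be)n}.
$$
So we may multiply \eqref{system} by $2u_n$, integrate and sum. This gives \eqref{leray} with equality on $[0,T_0]$. On $[T_0,T]$ we continue $u$ by any Leray-Hopf solution with data $u(T_0)$. The result is a Leray-Hopf solution on $[0,T]$.

{\it Step 4. The solutions are different.}
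Suppose that $p$ and $\tilde p$ give the same functions $u_n$, $n\ge1$, on $[0,T_0]$. Both families $\{x_n\}_{n\le0}$ and $\{\tilde x_n\}_{n\le0}$ solve the system
$$
\dot x_n=-\la^{2n}x_n+\ka^2x_{n-1}^2-x_nx_{n+1},\qquad n\le0,
$$
with the same bounded function $x_1$. By \eqref{27} they are uniformly bounded, and $\sup_{n\le0}|x_n-\tilde x_n|\to0$ as $t\to0$. By the Gronwall inequality they coincide. Hence $w=\tilde w$ and $p=\tilde p$.
\end{proof}

\section{A priori estimates for profiles}\label{s3}

In the rest of the paper, $C$ and $c$ denote positive constants which do not depend on $\er$ or on the profile, unless a dependence is indicated. With a profile $X$ we associate the functions
$$
I(\xi)=\int_\xi^{\xi+1}\ka^{2(\xi+1-\eta)}X(\eta-1)^2X(\eta)\,d\eta,\qquad Z=\frac12X^2-I,
$$
$$
S(\xi)=X(\xi)-\frac12\int_\xi^{\xi+1}X^2\,d\eta-\ka^2\int_{\xi-1}^\xi X^2\,d\eta .
$$
They vanish at $\pm\infty$. We have $I'=\be\er I+X^2X_+-\ka^2X_-^2X$, and \eqref{P} gives
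\begin{align}
Z'&=\er\big((1-v)X^2-\be I\big)=\er\big(\be Z-(\be/2-1+v)X^2\big),\label{31}\\
S'&=\er(1-v)X-(\ka^2-1)X^2-\tfrac12(X_+-X)^2.\label{32}
\end{align}
As $\be>2$, \eqref{31} shows that $e^{-\be\er\xi}Z$ decreases to zero. Thus
\begin{equation}\label{33}
Z>0,\qquad\text{that is,}\qquad I<X^2/2 .
\end{equation}

\begin{lemma}\label{l31}
Every profile satisfies $X\le C$.
\end{lemma}

\begin{proof}
Let $m=\max X=X(\xi_0)$, and suppose that $m\ge1$. Then $X'\le2mX-X_-^2$. Hence, for $h>0$, we have $X(\xi-h)\ge e^{-2mh}X(\xi)$ and
$$
X(\xi+1-h)\ge\int_0^he^{-2m\sigma}X(\xi-h+\sigma)^2\,d\sigma\ge he^{-4mh}X(\xi)^2 .
$$
Consequently,
\begin{equation}\label{34}
X(\xi-h)^2X(\xi+1-h)\ge cX(\xi)^4/m\qquad\text{for}\quad\frac1{4m}\le h\le\frac1{2m}.
\end{equation}
Take $\xi=\xi_0$ and integrate in $h$. This gives $I\ge cm^2$ on $[\xi_0,\xi_0+1/2]$, and by \eqref{33}, $X\ge cm$ on this segment. Now integrate \eqref{34} in $\xi$ over the same segment, with $h=1/(4m)$. This gives $I(\xi_0+1/2)\ge cm^3$. By \eqref{33}, $cm^3\le m^2/2$.
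\end{proof}

It follows that $X'\le CX$, and therefore
\begin{equation}\label{35}
X(\xi+h)\le CX(\xi)\quad(0\le h\le2),\qquad X-CX_-^2\le S\le X,\qquad S'\le C\er .
\end{equation}
Let $\xi_\de$ be the first point at which $X=\de$, with $\xi_\de=+\infty$ if there is no such point.

\begin{lemma}\label{l32}
There is $\de_0>0$ such that the following holds for $0<\de\le\de_0$.

a) $X_-\le2X$ at all points $\xi\le\xi_\de$ with $v(\xi)\le2$.

b) If $\xi_\de<\infty$, then $\de/4\le X\le\de$ on $[\xi_\de-c\de/\er,\xi_\de]$.
\end{lemma}

\begin{proof}
a) Since $H(0)>0$, we have $X_-/X\to e^{-\er}$ as $\xi\to-\infty$. As long as $X_-\le2X$, $X\le\de$ and $v\le2$,
$$
(\log X)'\ge-\er v-2X_-^2/X\ge-2\er-8\de>-\log2 .
$$
So the ratio $X_-/X$ cannot reach the value $2$.

b) By \eqref{35}, $S(\xi_\de)\ge\de-C\de^2\ge\de/2$. It remains to use $S'\le C\er$ and $X\ge S$.
\end{proof}

\begin{lemma}\label{l33}
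Let $X_j$ be profiles corresponding to $\er_j\to0$, and let $e^{\er_j\xi_j}\to\sigma\in[0,\infty)$. There are a subsequence and a function $\bar X$, $0\le\bar X\le1/2$, such that for almost every $y\in\R$
$$
X_j(\xi_j+y/\er_j+h)\to\bar X(y)\qquad\text{uniformly in }|h|\le2 .
$$
Put $\bar Z=\bar X^2/2-\bar X^3$ and $\bar S=\bar X-3\bar X^2/2$. In the sense of distributions,
\begin{equation}\label{36}
\bar Z'=\bar X^2(1-\sigma e^y-\be\bar X),\qquad\bar S'\le\bar X(1-\sigma e^y-\be\bar X).
\end{equation}
In particular, $\bar Z$ may be regarded as a locally Lipschitz function.
\end{lemma}

\begin{proof}
As $S$ is bounded, \eqref{32} shows that the integral of $(X_+-X)^2$ over a segment of length $L/\er$ is at most $C_L$. By \eqref{P},
$$
|X'|\le C\big(|X_+-X|+|X-X_-|+\er(1+v)\big).
$$
Hence for every $L$
\begin{equation}\label{37}
\int_{|\xi-\xi_j|\le L/\er_j}|X_j'|^2\,d\xi\le C_L .
\end{equation}
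Regard all functions as functions of $y=\er_j(\xi-\xi_j)$. By \eqref{37}, the oscillation of $X_j$ on $[\xi-2,\xi+2]$ tends to zero in $L_{2,\rm loc}(dy)$, and so almost everywhere along a subsequence. Thus
$$
I_j-X_j^3\to0,\qquad S_j-\big(X_j-\tfrac32X_j^2\big)\to0\qquad\text{almost everywhere}.
$$
By \eqref{31} the functions $Z_j$ are locally uniformly Lipschitz in $y$. By \eqref{35} the functions $S_j$ are bounded, and their derivatives in $y$ are bounded above. By the theorems of Arzel\`a-Ascoli and Helly, we may assume that both sequences converge pointwise. The identity
\begin{equation}\label{38}
\frac13\Big(x-\frac32x^2\Big)-\Big(\frac12x^2-x^3\Big)-\frac1{27}=\Big(x-\frac13\Big)^3
\end{equation}
now shows that $X_j$ converges almost everywhere. Passing to the limit in \eqref{31}--\eqref{33}, we get \eqref{36} and $\bar X\le1/2$.
\end{proof}

The next lemma is the essential use of the assumption $\be<3$.

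\begin{lemma}\label{l34}
If $\er$ is small enough, then every profile satisfies
\begin{equation}\label{39}
X\le Cv,\qquad\er\int_\R(1+v)X\,d\xi\le C .
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\de\le\de_0$. We first show that $v(\xi_\de)\ge v_0$ for some $v_0>0$ and all profiles with small $\er$. Otherwise we can apply Lemma \ref{l33} to a sequence of profiles, with $\xi_j=\xi_\de$ and $\sigma=0$. Then $\bar X\le\de$ for $y<0$. By Lemma \ref{l32}\,b), $\bar Z>0$ on some interval. By \eqref{36} and \eqref{38}, the function $W=(\bar X-1/3)^3$ satisfies
$$
W'\le(1/3-\bar X)\,\bar X\,(1-\be\bar X).
$$
The right-hand side is bounded, so $W$ has no upward jumps. It is also non-positive when $0\le W\le(1/\be-1/3)^3$, and the last number is positive. As $W<0$ for $y<0$, the function $W$ never becomes positive. Thus $\bar X\le1/3$, and
$$
\bar Z'\ge(1-\be/3)\bar X^2\ge2(1-\be/3)\bar Z .
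$$
So $\bar Z$ is unbounded, which is a contradiction.

We may assume that $v_0\le1/4$. In the region $v\le v_0$, Lemma \ref{l32}\,a) and \eqref{35} give $I\le CX^3$. For small $\de$ we therefore have, in this region,
$$
X^2/4\le Z\le X^2/2,\qquad Z'/Z\ge2\er(1-v-CX)\ge\er .
$$
Integrating from the point $v=v_0$ to the left, we obtain $X\le Cv^{1/2}$. Then $Z'/Z\ge2\er(1-Cv^{1/2})$, and a second integration gives $X\le Cv$. For $v\ge v_0$ this bound follows from Lemma \ref{l31}.

Finally, integration of \eqref{32} over $\R$ gives
$$
\er\int_\R vX\,d\xi\le\er\int_\R X\,d\xi\le\er\int_{v\le2}X\,d\xi+\frac\er2\int_\R vX\,d\xi\le C+\frac\er2\int_\R vX\,d\xi .
$$
This proves the second estimate.
\end{proof}

\section{Sharp profiles and their limit}\label{s4}

\begin{lemma}\label{l41}
For every sufficiently small $\er$ there is a sharp profile.
\end{lemma}

\begin{proof}
Put $q=e^\er<2$ and $\omega(v)=qe^{-qv}H(qv)$. In terms of $H$, equation \eqref{P} reads
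\begin{equation}\label{41}
H'(v)=\omega(v)H(v)-q^{\be-2}e^{-(2/q-1)v}H(v/q)^2 .
\end{equation}
For $\alpha\ge0$ define a map of the cone of non-negative functions in $C[0,\infty]$ into itself:
$$
(\mathcal T_\alpha H)(v)=\alpha\exp\Big(-\int_v^\infty\omega\Big)+q^{\be-2}\int_v^\infty e^{-(2/q-1)\tau}H(\tau/q)^2\exp\Big(-\int_v^\tau\omega\Big)\,d\tau .
$$
The non-zero fixed points of $\mathcal T_\alpha$ are exactly the profiles with $H(\infty)=\alpha$. The map is continuous in $(\alpha,H)$. It is also compact, since $(\mathcal T_\alpha H)'=O(e^{-(2/q-1)v})$ uniformly on bounded sets.

For a profile, \eqref{39} gives $H(0)\le C/\er$, and \eqref{41} gives
$$
H(v)\le H(0)\exp\int_0^\infty\omega\,d\tau=H(0)\exp\int_\R X\,d\xi\le\frac C\er\,e^{C/\er}.
$$
So the fixed points of all the maps $\mathcal T_\alpha$ lie strictly inside one ball, and for large $\alpha$ there are none.

We use the fixed point index in a cone, see \cite{Am}. By homotopy invariance, the index of $\mathcal T_0$ in this ball is $0$. Since $\|\mathcal T_0H\|\le C\|H\|^2$, its index in a small ball centred at zero is $1$. By additivity, $\mathcal T_0$ has a non-zero fixed point.
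\end{proof}

The next lemma says that a sharp profile cannot fade out gradually.

\begin{lemma}\label{l42}
There is $\de_1>0$ with the following property. Let $2\le v(\xi_1)\le1/\er$, and let a profile satisfy $X\le\de_1$ and $X_-\le2X$ on $[\xi_1-1,\xi_1]$. Then it is not sharp.
\end{lemma}

\begin{proof}
Put $r=X_-^2/X$ and $v_1=v(\xi_1)$. By \eqref{35}, there is $\eta\in(0,1/4)$, independent of $\er$ and $X$, such that $r\le\eta$ implies $X/2\le S\le X$. Take $\de_1<\eta/(8e^2)$. Then $r\le4\de_1<\eta$ on $[\xi_1-1,\xi_1]$.

Suppose that $r\le\eta$ on $[\xi_1-1,\xi_2]$. On this segment $(\log X)'\ge-\er v-2\eta$. Hence on $[\xi_1,\xi_2]$
$$
X_-\le2e^{\er v}X,\qquad r\le4e^{2\er v}X\le8e^{2\er v}S .
$$
Also, \eqref{32} gives $S'\le-\er vS/2$ there, so that $S\le\de_1e^{-(v-v_1)/2}$. As $\er v_1\le1$ and $\er\le1/8$, we obtain
$$
r\le8e^2\de_1e^{-(v-v_1)/4}<\eta\qquad\text{on }[\xi_1,\xi_2].
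$$
By continuity this estimate holds on the whole half-line $[\xi_1,\infty)$, and so $r$ is integrable there. Since $\frac d{d\xi}\log H=X_+-\ka^2r$, we conclude that $H(\infty)>0$.
\end{proof}

\begin{lemma}\label{l43}
Let $X_j$ be sharp profiles corresponding to $\er_j\to0$. Along a subsequence, $X_j(y/\er_j)\to\bar X(y)$ in $L_1(\R)$, and there is $y_*\in\R$ such that

a) $\bar X=0$ for $y>y_*$;

b) $\bar X$ is smooth on some segment $[y_*-h,y_*]$, with $\bar X(y_*)=1/2$ and $\bar X'(y_*)>0$;

c) $\operatorname*{ess\,sup}_{y<y_1}\bar X<1/2$ for every $y_1<y_*$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l33} with $\xi_j=0$ and $\sigma=1$. By \eqref{39} the convergence holds in $L_1(\R)$, and $\bar X\le Ce^y$.

Let $\de=\min(\de_0,\de_1,1/4)$. If $v(\xi_\de)>2$, then by Lemma \ref{l32}\,a) we could apply Lemma \ref{l42} at the point $v=2$. So $v(\xi_\de)\le2$, while $v(\xi_\de)\ge\de/C$ by \eqref{39}. Now Lemma \ref{l32}\,b) shows that $\bar Z\not\equiv0$.

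Let $y>\log2$ be a point at which the convergence in Lemma \ref{l33} takes place. By Lemma \ref{l42}, the inequality $0<\bar X(y)<\de_1$ is impossible. As $\bar X$ is integrable, it vanishes on a set of positive measure. So $\bar Z$ has a zero. By \eqref{36},
$$
\bar Z'=\be\bar Z-(\be/2-1+e^y)\bar X^2\le\be\bar Z .
$$
Therefore $\{\bar Z>0\}=(-\infty,y_*)$ for some finite $y_*$, and a) holds. On compact subsets of $(-\infty,y_*)$ the function $\bar Z$ is bounded away from zero. Together with $\bar X\le Ce^y$, this gives c).

Choose $h<1/5$ so that $\bar Z$ is very small on $(y_*-h,y_*)$. Then at almost every point of this interval one of two cases occurs:
$$
\bar X<1/100\ \text{ and }\ \bar S<1/100,\qquad\text{or}\qquad\bar X>49/100\ \text{ and }\ \bar S\ge1/8 .
$$
Suppose that the first case occurs on a set of positive measure. Since $\bar S'\le1/2$, it then occurs almost everywhere on some interval $(y',y_*)$. There $\bar Z\ge\bar X^2/4$, and so $|\bar Z'|\le\text{const}\cdot\bar Z$. This is incompatible with $\bar Z(y')>0=\bar Z(y_*)$.

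Thus $\bar X=\Psi(\bar Z)$ on $(y_*-h,y_*)$, where $\Psi$ is the inverse of $x^2/2-x^3$ near $x=1/2$. This function is smooth, with $\Psi(0)=1/2$ and $\Psi'(0)=-4$. Now \eqref{36} is an ordinary differential equation for $\bar Z$ with smooth right-hand side. Hence $\bar X$ is smooth on $[y_*-h,y_*]$, and $\bar X'(y_*)=e^{y_*}+\be/2-1>0$.
\end{proof}

\section{Proof of Theorem \ref{tI}}\label{s5}

Let $X_j$ and $\bar X$ be as in Lemma \ref{l43}. We omit the index $j$ in $\er$, $X$, $M$ and $M_0$. By \eqref{35} and \eqref{39},
\begin{equation}\label{51}
\er\sum_{n\in\Z}X(n+s)\le C\er\int_\R X\,d\xi\le C,\qquad s\in\R .
\end{equation}
Denote by $J_k$ the Bessel function, and put
$$
\phi_k(x)=2^{-k/2}e^{kx}J_k(2\sqrt2\,kx),\qquad\tau_k=\int_\R\phi_k(\bar X(y))\,dy .
$$

\begin{lemma}\label{l51}
For every fixed $k\ge1$ we have $\er\tr(M^k-M_0^k)\to\tau_k$ as $j\to\infty$.
\end{lemma}

\begin{proof}
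The matrix of $M_0^k$ has zero diagonal. So the trace equals $\sum_nU(k,0)_{n-k,n}$. We use the Dyson series
$$
U(k,0)=\sum_{m\ge0}\ \int\limits_{k>s_1>\dots>s_m>0}U_0(k,s_1)V(s_1)U_0(s_1,s_2)\cdots V(s_m)U_0(s_m,0)\,ds_1\dots ds_m .
$$
The term $m=0$ does not contribute. For $m\ge1$, the entry $(n-k,n)$ of the integrand is a sum of at most $3^m$ expressions
\begin{equation}\label{52}
(-2\ka^2)^r\,d_n\prod_{i=1}^mX(n+l_i+s_i).
\end{equation}
The integers $r\le m$ and $|l_i|\le m+1$ do not depend on $n$ or $\er$. The factor $d_n$ is a product of entries of $U_0$, and
$$
-\er ke^{\er(n+m+k)}\le\log d_n\le\er k .
$$
Thus $d_n\to1$ uniformly as long as $\er n$ stays bounded.

For fixed $h$, the step functions $y\mapsto X(\lfloor y/\er\rfloor+h)$ are uniformly bounded and converge to $\bar X$ in $L_1(\R)$. On bounded intervals this follows from \eqref{37} and Lemma \ref{l43}, and the tails are uniformly small by \eqref{35} and \eqref{39}. Therefore the sum of \eqref{52} over $n$, multiplied by $\er$, tends to $(-2)^r\int\bar X^m\,dy$. By \eqref{51} and Lemma \ref{l31}, the total contribution of the $m$-th term of the series is at most $(Ck)^m/m!$. So we may pass to the limit term by term.

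The limit is $\int\phi(\bar X(y))\,dy$, where $\phi(x)$ is the entry $(-k,0)$ of the operator $\exp\big(kx(1+\Sigma^{-1}-2\Sigma)\big)$. In other words, $\phi(x)$ is the coefficient of $\zeta^k$ in $\exp\big(kx(1+\zeta-2/\zeta)\big)$. Substituting $\zeta=\sqrt2\,\zeta_1$ and using the formula $e^{z(\zeta_1-1/\zeta_1)/2}=\sum_lJ_l(z)\zeta_1^l$, we find that $\phi=\phi_k$.
\end{proof}

\begin{lemma}\label{l52}
We have $\limsup_{k\to\infty}|\tau_k|^{1/k}=R$, where $R=\sqrt{e/2}>11/10$.
\end{lemma}

\begin{proof}
Decrease $h$ in Lemma \ref{l43} so that $\bar X\ge2/5$ and $\bar X'>0$ on $[y_*-h,y_*]$. Since $|J_k(z)|\le|z|$ for real $z$,
$$
|\phi_k(x)|\le3kx\,\big(e^x/\sqrt2\big)^k,\qquad x\ge0 .
$$
By Lemma \ref{l43}\,a),\,c), the integral over the complement of $[y_*-h,y_*]$ is $O(R_1^k)$ with some $R_1<R$.

On this segment we use the Debye formula \cite[\S8.41]{W}
$$
J_k\Big(\frac k{\cos\varphi}\Big)=\Big(\frac2{\pi k\tan\varphi}\Big)^{1/2}\Big(\cos\Big(k(\tan\varphi-\varphi)-\frac\pi4\Big)+O(k^{-1})\Big),
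$$
which is uniform for $\varphi$ in compact subsets of $(0,\pi/2)$. Define $\varphi(y)$ by $1/\cos\varphi=2\sqrt2\,\bar X(y)$, and put
$$
\Phi=\bar X-\tfrac12\log2+i(\tan\varphi-\varphi),\qquad\chi=e^{-i\pi/4}\Big(\frac2{\pi\tan\varphi}\Big)^{1/2}.
$$
These functions are smooth on the segment, and $\operatorname{Re}\Phi'=\bar X'>0$. At the right end $\varphi=\pi/4$ and $e^{\Phi}=Re^{i(1-\pi/4)}$. Integrating by parts, we obtain
\begin{align*}
\tau_k&=k^{-1/2}\operatorname{Re}\int_{y_*-h}^{y_*}\chi e^{k\Phi}\,dy+O(k^{-5/2}R^k)\\
&=k^{-3/2}R^k\Big(\operatorname{Re}\Big(\frac{\chi(y_*)}{\Phi'(y_*)}\,e^{ik(1-\pi/4)}\Big)+O(k^{-1})\Big).
\end{align*}
Since $\chi(y_*)\ne0$ and $0<1-\pi/4<\pi$, the expression in the outer brackets does not tend to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tI}]
Suppose that the theorem is false. By Lemma \ref{l41} there are sharp profiles, corresponding to some $\er_j\to0$, for which $M$ has no eigenvalues with $|z|>11/10$. Pass to a subsequence as in Lemma \ref{l43}.

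By Lemma \ref{l31}, $\|U(1,s)\|\le C$ for $0\le s\le1$. Hence \eqref{24} and \eqref{51} give the bound $\|M-M_0\|_1\le C/\er$ for the trace norm. Since $\|M_0\|\le e^{1/25}$, we have $\|(1-zM_0)^{-1}\|\le C$ in the disc $|z|<10/11$. In this disc consider the perturbation determinant
$$
D(z)=\det\big(1-z(1-zM_0)^{-1}(M-M_0)\big).
$$
We use its standard properties \cite[Ch.~IV]{GK}. It is holomorphic, it vanishes only at points $z$ such that $1/z$ is an eigenvalue of $M$, and
$$
\log|D(z)|\le\big\|z(1-zM_0)^{-1}(M-M_0)\big\|_1\le C/\er .
$$
Moreover, near $z=0$,
$$
\log D(z)=-\sum_{k=1}^\infty\frac{z^k}k\tr(M^k-M_0^k).
$$
By our assumption $D$ has no zeros in the disc. So $\log D$ is holomorphic there, it vanishes at the centre, and its real part is at most $C/\er$. The Carath\'eodory inequality for the Taylor coefficients gives
$$
\er\,|\tr(M^k-M_0^k)|\le2Ck\,(11/10)^k,\qquad k\ge1,
$$
with $C$ independent of $j$ and $k$. Fix $k$ and let $j\to\infty$. By Lemma \ref{l51}, $|\tau_k|\le2Ck(11/10)^k$ for all $k$. This contradicts Lemma \ref{l52}.
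\end{proof}

\end{document}
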